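# Camouflaging by mirrors: the sharp order of the visibility index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plakhov's visibility index of a mirror body is the integral of $f(\theta)$ over all light rays, where $\theta$ is the angle of deviation. We determine, up to constants, its infimum over bodies of small volume $V$ in the unit ball of $\mathbb R^d$. If $f(\theta)\sim c\theta^k$, the infimum has order $V^{\max(k,1)}$. Consequently, without a container the infimum over bodies of fixed volume is zero, which answers a question of Plakhov. We also improve the lower bound of Plakhov and Roshchina, and show that a prescribed ball can be camouflaged arbitrarily well exactly when $k>1$.

## 1. Introduction

### Setting

Let $d\ge2$. Write $S$ for the unit sphere of $\mathbb R^d$, $B_r$ for the closed ball of radius $r$ about $0$, $B=B_1$ and $\omega_d=|B|$. A *body* is a compact set with finitely many components and piecewise smooth boundary. Light rays are billiard trajectories outside the body.

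On a hypersurface with unit normal $n$, the *flux* measure on states $(x,v)$ is $d\mu=|v\cdot n|\,dx\,dv$. We use two standard facts: billiard motion preserves flux, and almost every ray entering a bounded region leaves it after finitely many regular reflections.

Let $D\subset B$ be a body. A ray entering $B$ in the state $(\xi,v)$ leaves in a state $(\xi^+,v^+)$. The entering rays have total flux $M=|S|\,\omega_{d-1}$. Let $\theta$ be the angle between $v$ and $v^+$. For a nondecreasing $f:[0,\pi]\to[0,\infty)$ with $f(0)=f(0+)=0$, put
$$\mathcal F_f(D)=\int f(\theta)\,d\mu,\qquad m_f(V)=\inf\{\mathcal F_f(D):D\subset B,\ |D|=V\}.$$
The *visibility index* $\mathcal F_f$ does not depend on the ambient ball, and $\mathcal F_f(rD)=r^{d-1}\mathcal F_f(D)$. For $f=1-\cos\theta$ it is the *mean resistance* $\mathcal R(D)$. Its normalized version is $\hat{\mathcal R}=\frac{d+1}{4M}\mathcal R$.

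### Previous results

Plakhov [P17] proved that $m_f(V)\gtrsim V^{k+1}$ as $V\to0$ when $f(\theta)\sim c\theta^k$. For the mean resistance, Plakhov and Roshchina [PR] lowered the exponent from $3$ to $2$:
$$\hat{\mathcal R}(D)\ge\frac{d(d+1)}{16(d-1)}\Big(\frac{|D|}{\omega_{d-1}}\Big)^2(1+o(1))\qquad(|D|\to0).\tag{1}$$
The only upper bound in [PR] is the trivial one, of order $V^{(d-1)/d}$.

Both papers ask whether bodies of fixed volume can have arbitrarily small index. Karasev, Petrunin and Plakhov [KPP] record this question as open in June 2026. Burdzy and Kulczycki [BK] constructed almost invisible planar sets with large shadows, but these are unions of segments and have zero area.

### New results

For $0<s\le\pi$ define $f_*(s)=\inf_{s\le t\le\pi}sf(t)/t$.

**Theorem 1 (sharp order).** There is $C_d$ such that, for every $f$ as above and $0<V\le1/C_d$,
$$M f_*\Big(\frac{V}{2\omega_{d-1}}\Big)\le m_f(V)\le Mf_*(C_dV).$$
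In particular, if $f(\theta)\sim c\theta^k$ as $\theta\to0$, with $c,k>0$, then $m_f(V)\asymp V^{\max(k,1)}$.

**Theorem 2 (explicit lower bounds).** Let $D\subset B$ be a body. Put $\kappa=|D|/\omega_d$ and $V^*=|D|\big(1+\frac{1-\kappa}{2d^2}\big)$. Then:

- (a) $\int|\xi^+-\xi|\,d\mu\le|S|(\omega_d-V^*)$.
- (b) $\int\theta\,d\mu\ge|S|V^*$.
- (c) With $y=\mathcal R(D)/M$, we have $V^*/\omega_{d-1}\le\sqrt{2\tfrac{d-1}{d+1}\,y}+y$.
- (d) If $D$ contains a ball of radius $\ell$, then $\int\theta\,d\mu\ge c\,\ell^{d-1}$, where $c=c(d)>0$.

Part (c) gives
$$\hat{\mathcal R}(D)\ge\frac{(d+1)^2}{8(d-1)}\Big(1+\frac1{2d^2}\Big)^2\Big(\frac{|D|}{\omega_{d-1}}\Big)^2(1+o(1)).$$
This exceeds (1) in every dimension, by a factor of about $3.80$ for $d=2$ and $2.97$ for $d=3$. Moreover, volume enters the optimal transport bound of [PR] only through inequality (a) with $|D|$ in place of $V^*$. That bound therefore holds with the larger value $V^*$.

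The main work is a construction, which also controls the sideways shift of the rays. Let $q,q^+$ be the points of the incoming and outgoing lines nearest to $0$, and put $\Theta=\theta+|q^+-q|$.

**Theorem 3 (construction).** There is $c_d>0$ with the following property. For $t\in(0,\pi]$, $\lambda\in(0,1]$ and $\gamma>0$ there is a body $D\subset B$, connected if $d\ge3$, such that
$$\mu\{\Theta>t\}\le\gamma,\qquad\mu\{\Theta>\gamma\}\le\lambda M+\gamma .$$
One may require in addition either one of the following:

- (i) $|D|$ equals any prescribed $V\in(0,c_d\lambda t]$;
- (ii) $D\supset B_\ell$, where $\ell^{d-1}=c_d\lambda t$.

**Corollary 4.** Let $f(\theta)\sim c\theta^k$ and $\bar k=\max(k,1)$. As $r\to\infty$,
$$\inf_{D\subset B_r,\ |D|=1}\mathcal F_f(D)\asymp r^{\,d-1-d\bar k},\qquad \inf_{B_1\subset D\subset B_r}\mathcal F_f(D)\asymp r^{-(d-1)(\bar k-1)}.$$

The first infimum tends to zero for every $k>0$, which answers the question above. For the mean resistance the two rates are $r^{-d-1}$ and $r^{1-d}$. Connectedness cannot be required when $d=2$, since the infimum over connected planar bodies of fixed area is positive (see [KPP]). We do not determine the optimal constants.

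### Outline

Section 2 proves Theorem 2. For the construction, we colour the rays so that rays of one colour lie on nearly the same line outside the body. It then suffices to conserve colour. Section 3 builds divergence-free currents of colour that vanish on a large set, which will be filled with solid material. Section 4 realizes such currents by mirrors, and Section 5 combines the two.

In the proofs, constants $c,C$ depend only on $d$ unless stated otherwise.

## 2. Proof of Theorem 2

The flow of the entering rays is injective and carries $d\mu\,dt$ to $dx\,dv$. Hence for Borel $F\ge0$,
$$\int\Big(\int_{\text{ray}\,\cap B}F\,dt\Big)d\mu\le\int_{B\setminus D}\int_SF(x,v)\,dv\,dx,\tag{2}$$
with equality if $D=\emptyset$. The case $F=1$ is the Santaló–Stoyanov inequality used in [P17, PR].

**(a)** Let $W$ be a smooth vector field on $B$ vanishing on $\partial B$. The image of a ray under $x\mapsto x+W(x)$ still joins $\xi$ to $\xi^+$. Apply (2) to
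$$F=|v+DWv|\le1+v\cdot DWv+\tfrac12|DWv|^2 .$$
With $|DW|$ denoting the Frobenius norm, this gives
$$\frac1{|S|}\int|\xi^+-\xi|\,d\mu\le\omega_d-|D|+\frac1d\int_{B\setminus D}\operatorname{div}W+\frac1{2d}\int_B|DW|^2.\tag{3}$$

We use the classical Cosserat fields of the ball (see [SW]). Consider finite sums $g=\Delta\phi+\sum_{n\ge1}p_n$, where $\phi\in C_c^\infty(\operatorname{int}B)$ and $p_n$ is a homogeneous harmonic polynomial of degree $n$. The summands are orthogonal in $L^2(B)$, and such sums are dense among functions of mean zero. Put
$$W=\nabla\phi+\sum_n\frac{|x|^2-1}{2n}\nabla p_n .$$
Then $\operatorname{div}W=g$ and $\Delta W=\nabla\big(\Delta\phi+\sum_n(2+\frac{d-2}n)p_n\big)$. Integration by parts gives $\int|DW|^2\le d\int g^2$. So the left side of (3) is at most
$$\omega_d-|D|+\frac1d\int_{B\setminus D}g+\frac12\int_Bg^2 .$$
By density this holds for all $g\in L^2(B)$ of mean zero. The choice $g=(\mathbf 1_D-\kappa)/d$ gives (a).

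**(b), (c)** Let $\varphi=\angle(-\xi,v)$ and $\varphi^+=\angle(\xi^+,v^+)$. These angles have the same distribution under $\mu$, and
$$\int2\cos\varphi\,d\mu=|S|\omega_d,\qquad\int\sin^2\varphi\,d\mu=\frac{d-1}{d+1}M .$$
Project $\xi^+-\xi$ on a unit vector making the angle $\theta/2$ with both $v$ and $v^+$. This gives $|\xi^+-\xi|\ge\cos(\varphi+\frac\theta2)+\cos(\varphi^++\frac\theta2)$. By (a),
$$|S|V^*\le\int\Big(\big[\cos\varphi-\cos(\varphi+\tfrac\theta2)\big]+\big[\cos\varphi^+-\cos(\varphi^++\tfrac\theta2)\big]\Big)d\mu .$$
Each square bracket is at most $\theta/2$, which proves (b). The first is also at most $\sin\varphi\sin\frac\theta2+\sin^2\frac\theta2$, and similarly for the second. Since $\int\sin^2\frac\theta2\,d\mu=\mathcal R/2$, the Cauchy–Schwarz inequality gives (c).

**(d)** By translation and scaling, assume $B_\ell\subset D\subset B$. Let $F(x,v)=|v-(v\cdot\hat x)\hat x|/|x|$, which is the speed of $\hat x=x/|x|$. Its integral along a ray is at least $\angle(\xi,\xi^+)\ge\pi-\varphi-\varphi^+-\theta$. Along a straight chord missing $0$ it equals $\pi-2\varphi$. Comparing (2) for $D$ and for $\emptyset$, we obtain
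$$\int\theta\,d\mu\ge\int_D\int_SF\,dv\,dx\ge c\ell^{d-1}.\qquad\square$$

## 3. Currents that vanish on a large set

Let $|\cdot|_1$ be the $\ell^1$ norm on $\mathbb R^N$. For bounded measurable $a:S\to\mathbb R^N$ put
$$[a]=\int_Sa(v)\otimes v\,dv\in\mathbb R^{N\times d}.$$
Define a norm on $N\times d$ matrices by
$$\|A\|=\min\{\operatorname{ess\,sup}|a|_1:[a]=A\}.$$
The minimum exists by weak-* compactness, and a minimizer can be taken odd.

A *field* is a smooth map $J:\mathbb R^d\to\mathbb R^{N\times d}$ whose rows are divergence-free. We write $Z(J)$ for the interior of $\{J=0\}$. Row $i$ will be the current of colour $i$. The condition $\|J(x)\|\le1$ says that the rays through $x$ can carry all these currents at once.

The unit ball of $\|\cdot\|$ has support function $(z_1,\dots,z_N)\mapsto\int_S\max_i|z_i\cdot v|\,dv$. Testing against the seminorms $\max_i|z_i\cdot v|$ gives the following implication, for bounded $E:S\to\mathbb R^d$ and $\Lambda\ge0$:
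$$\int_Sp(E(u))\,du\le\Lambda\int_Sp\ \text{ for all seminorms }p\quad\Longrightarrow\quad\Big\|\int_Sa\otimes E\,du\Big\|\le\Lambda\operatorname{ess\,sup}|a|_1.\tag{4}$$

Also $\|AT\|\le\|A\|\,|T|_{\rm op}$ for $d\times d$ matrices $T$. This is clear for orthogonal $T$, and every contraction is a convex combination of orthogonal matrices.

Our first lemma uses the blow-up map of transformation optics [GLU, PSS].

**Lemma 5.** Let $0<\delta<1$, and let $J$ be a field with $\|J\|\le1-\delta$ on $B_R$. There is a field $J'$, equal to $J$ outside $B_R$, with $\|J'\|\le1$ on $B_R$ and $Z(J')\supset B_\ell$, where $\ell^{d-1}=\delta R^{d-1}/2$.

*Proof.* We have $R^{d-1}-\ell^{d-1}>(1-\delta)R^{d-1}$. So there is a smooth nondecreasing function $\varrho(s)$ that vanishes near $[0,\ell]$, equals $s$ for $s\ge R$, and satisfies $(\varrho^{d-1})'\le(1-\delta)^{-1}(s^{d-1})'$.

Put $\Phi(x)=\varrho(|x|)\hat x$ and $J'=(J\circ\Phi)\operatorname{cof}D\Phi$. This is a field by the Piola identity. The cofactor matrix is symmetric, with eigenvalues $(\varrho/s)^{d-1}$ and $(\varrho^{d-1})'/(s^{d-1})'$ at $s=|x|$. Both lie in $[0,(1-\delta)^{-1}]$. $\square$

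This hole has volume of order $\delta^{d/(d-1)}$. For the sharp exponent we need volume of order $\delta$.

Let $Q=(0,1)^d$. Define $\rho(\delta)$ as the supremum of the numbers $\rho$ with this property: for every $N$ and every $A\in\mathbb R^{N\times d}$ with $\|A\|<1-\delta$, there is a field $J$ such that $J-A$ has compact support in $Q$, $\|J\|\le1$, and $|Z(J)\cap Q|\ge\rho$. The function $\rho$ is nondecreasing, and it is positive by Lemma 5.

**Proposition 6.** $\rho(\delta)\ge c\delta$ for $0<\delta<1$.

The proof is an iteration in the spirit of convex integration. It needs two lemmas.

**Lemma 7.** Let $J$ be a field with $\|J\|<1-\delta$ on a bounded open set $G$, and let $\rho<\rho(\delta)$. There is a field $J'$ such that $J'-J$ has compact support in $G$, $\|J'\|\le1$ on $G$, and $|Z(J')\cap G|\ge\rho|G|$.

*Proof.* Fill almost all of $G$ with finitely many closed grid cubes. On their union $\|J\|\le1-\delta-\tau$ for some $\tau>0$. Subdivide them into cubes of small side $h$.

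Consider one small cube, with its centre as origin. For each row $E$ of $J-J(0)$, put $Y(x)=\int_0^1s^{d-2}E(sx)\,ds$. Then $\operatorname{div}Y=0$ and $(x\cdot\nabla+d-1)Y=E$. Therefore $E_i=\sum_j\partial_j(Y_ix_j-Y_jx_i)$.

Fix a cutoff $\zeta\in C_c^\infty((-\frac12,\frac12)^d)$ equal to $1$ on a slightly smaller cube. Subtract from the corresponding row of $J$ the divergence-free vector field with components
$$\sum_j\partial_j\big(\zeta(x/h)(Y_ix_j-Y_jx_i)\big).$$
This changes $J$ by $O(h)$, uniformly over the cubes, and makes it constant on the smaller cube. For small $h$ the norm stays below $1-\delta$. In each smaller cube, insert a rescaled field from the definition of $\rho(\delta)$. $\square$

For functions of $(x,u)\in\mathbb R^d\times S$, write $X=u\cdot\nabla_x$. Let $\nabla_S,\operatorname{div}_S,\Delta_S$ be the spherical operators in $u$.

**Lemma 8.** For smooth $h(x,u)$ put $w=\nabla_Sh$ and $j=u\operatorname{div}_xw-Xw$. Then $\operatorname{div}_xj=0$. If $\varepsilon>0$ and $\varepsilon\|j(x,\cdot)\|_{C^1(S)}\le c$, then every seminorm $p$ satisfies
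$$\int_Sp(u+\varepsilon j(x,u))\,du\le\Big(1+\varepsilon(d-1)\max_uXh(x,u)+C\varepsilon^2\max_u|j(x,u)|^2\Big)\int_Sp .$$

*Proof.* The first claim holds because $X$ commutes with $\operatorname{div}_x$.

By convolution over rotations, we may assume $p$ is smooth off the origin. It is convex and $1$-homogeneous. So on $S$ its Euclidean Laplacian satisfies
$$\Delta p=(\Delta_S+d-1)p\ge0,\qquad\int_S\Delta p=(d-1)\int_Sp.\tag{5}$$
Since $\Delta_Su_i=-(d-1)u_i$, the product rule gives
$$(\Delta_S+d-1)Xh=X\Delta_Sh+2\operatorname{div}_xw,\qquad\operatorname{div}_S(Xw)=X\Delta_Sh+\operatorname{div}_xw .$$

Let $I(s)=\int_Sp(u+sj)\,du$. On $S$ we have $\nabla p=pu+\nabla_Sp$, and $Xw$ is tangent to $S$. Hence
$$I'(0)=\int_Sp\,\big(\operatorname{div}_xw+\operatorname{div}_S(Xw)\big)=\int_Sp\,(\Delta_S+d-1)Xh=\int_SXh\;\Delta p .$$
By (5), this is at most $(d-1)\max_uXh\int_Sp$.

By convexity, $I''(s)\le\max|j|^2\int_S\Delta p(u+sj)\,du$. The function $\Delta p$ is homogeneous of degree $-1$. For $0\le s\le\varepsilon$, the map $u\mapsto(u+sj)/|u+sj|$ is a diffeomorphism of $S$ that is $C^1$-close to the identity. Changing variables and using (5) gives $I''(s)\le C\max|j|^2\int_Sp$. Taylor's formula finishes the proof. $\square$

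*Proof of Proposition 6.* The idea is to move the unused capacity $1-\|J\|$ onto half of the cube, where it doubles, with a very small loss.

**An oscillating function.** Let $\sigma$ be $1$-periodic with mean zero and $|\sigma|\le1$. For $\nu>0$ and all real $T,s_0$,
$$\Big|\int_0^T\sigma(\nu s^2+s_0)\,ds\Big|\le2\nu^{-1/2}.\tag{6}$$
Indeed, the range $|s|\le\nu^{-1/2}$ is trivial, and on the rest one integrates by parts using a primitive of $\sigma$ bounded by $1$.

Let $\varepsilon$ be small and put $\eta=\varepsilon^{1/31}$. Choose such a $\sigma$ that is smooth, equals $-1$ on $I_\eta=(\eta,\frac12-\eta)+\mathbb Z$, and has $m$-th derivative $O(\eta^{-m})$. Choose $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, equal to $1$ on $(\eta,1-\eta)^d$, with the same derivative bounds. Put
$$\psi(x)=\sigma(\eta^{-4}|x|^2),\qquad G=\{x\in(\eta,1-\eta)^d:\eta^{-4}|x|^2\in I_\eta\}.$$
Then $\zeta\psi=-1$ on $G$. Applying (6) to $\mathbf 1_{I_\eta}-(\frac12-2\eta)$ along lines parallel to a coordinate axis gives $|G|\ge\frac12-C\eta$.

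Set
$$H(x,u)=\int_0^{x\cdot u}\psi(x-su)\,ds,\qquad h=\frac{\zeta H}{d-1}.$$
We have $XH=\psi$, and $|H|\le2\eta^2$ by (6). Hence $(d-1)Xh\le\zeta\psi+C\eta$. Also $\|h\|_{C^3}\le C\eta^{-15}$, so the associated $j$ satisfies $\|j\|_{C^1}\le C\eta^{-15}$. Since $\varepsilon^2\eta^{-30}=\varepsilon\eta$, Lemma 8 gives
$$\int_Sp(u+\varepsilon j)\,du\le(1+\varepsilon\zeta\psi+C_1\varepsilon\eta)\int_Sp\tag{7}$$
for all seminorms $p$, with $C_1=C_1(d)$.

**One step.** Put $\delta=2\varepsilon$ and $\delta'=\varepsilon(1+(C_1+1)\eta)$. Let $A=[a]$ with $\operatorname{ess\,sup}|a|_1<1-\delta'$, and set
$$J(x)=\int_Sa(u)\otimes(u+\varepsilon j(x,u))\,du .$$
This is a field, and $J-A$ has compact support in $Q$. By (4) and (7), $\|J\|\le(1-\delta')(1+\delta')\le1$ everywhere. On $G$,
$$\|J\|\le(1-\delta')(1-\varepsilon+C_1\varepsilon\eta)\le1-2\varepsilon-\varepsilon\eta+\varepsilon\delta'<1-\delta .$$
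Lemma 7 now gives $\rho(\delta')\ge(\frac12-C\eta)\rho(\delta)$. Therefore
$$\frac{\rho(\delta')}{\delta'}\ge(1-C\delta^{1/31})\frac{\rho(\delta)}\delta .$$

**Iteration.** Start from a small $\delta_0=\delta_0(d)$ and let $\delta_{n+1}=\delta_n'$. Then $\delta_n/2\le\delta_{n+1}\le3\delta_n/4$, so $\prod_n(1-C\delta_n^{1/31})>0$. Since $\rho(\delta_0)>0$, we get $\rho(\delta_n)\ge c\delta_n$ for all $n$. Monotonicity of $\rho$ finishes the proof. $\square$

## 4. From currents to mirrors

**Proposition 9.** Let $\Omega$ be a closed cube and $J$ a field with $\|J\|\le1$ on $\Omega$. Let $b:\partial\Omega\times S\to\mathbb R^N$ be continuous and odd in $v$, with $|b|_1=1$ and $[b(x,\cdot)]=J(x)$. Let $K\subset Z(J)\cap\operatorname{int}\Omega$ be compact, and let $\gamma>0$.

Then there is a body $D\subset\operatorname{int}\Omega\setminus K$ with $|D|<\gamma$ such that the following holds. Outside a set of flux at most $\gamma$, each ray entering $\Omega$ avoids $K$ and can be assigned an index $i$ for which $b_i$ has the same nonzero sign at its entry and exit states. For every set $I$ of indices, the rays with index in $I$ have flux at most
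$$\gamma+\int_{\text{entering states}}\sum_{i\in I}|b_i|\,d\mu .$$

The proof uses two devices. Small cavities make a wall reflect each ray with its colour unchanged. Long tubes with such walls then redistribute the colours among directions.

### 4.1 Cavities

Let $\mathcal E=\{0,\pm e_1,\dots,\pm e_N\}\subset\mathbb R^N$ be the set of *colours*. The next lemma is a version of Plakhov's description of scattering by rough surfaces [P09]; see also [ABS] for the plane. We prove the form that we need. The function $\log|w-w'|^2$ below is familiar from reflector design [W].

**Lemma 10.** Let $\alpha:S\to\mathcal E$ be odd and measurable, let $\Lambda=|\int_S\alpha(v)v_d\,dv|_1$, and let $\eta>0$. In the solid half-space $\{x_d\ge0\}$ one can dig a bounded cavity with piecewise smooth boundary, containing finitely many solid islands, such that:

- the closure of the cavity meets $\{x_d=0\}$ exactly in a closed $(d-1)$-ball $O$, its *mouth*;
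- the rays entering $O$ with $0\ne\alpha(v_{\rm in})\ne\alpha(v_{\rm out})$ have flux at most $(\Lambda+\eta)|O|$.

*Proof.* It suffices to obtain the bound $(\Lambda+C\eta)|O|$ for small $\eta$. Write upward directions as $w(p)=(p,\sqrt{1-|p|^2})$, with $p\in\mathbb R^{d-1}$ and $|p|<1$. Flux through a horizontal plane with coordinate $y$ is then $dy\,dp$.

**Step 1: a pair of mirrors.** Fix $p_0\ne p_0'$, and let $c(p,p')=\log|w(p)-w(p')|^2$. The spherical gradient of $\log|w-w'|^2$ in $w$ is minus the stereographic projection of $w'$ from $w$. Hence the mixed Hessian $c_{pp'}(p_0,p_0')$ is invertible. Write it as $PU$, with $P$ symmetric positive definite and $U$ orthogonal.

Choose a smooth $\phi$ with $\nabla\phi(p_0)=c_p(p_0,p_0')$ and $D^2\phi(p_0)=c_{pp}(p_0,p_0')+P$. By the implicit function theorem, the equation $\nabla\phi(p)=c_p(p,g(p))$ defines a local diffeomorphism $g$ with
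$$g(p_0)=p_0',\qquad Dg(p_0)=U^{-1}.$$
Define $\psi$ by $\psi(g(p))=c(p,g(p))-\phi(p)$. Then $\phi(p)+\psi(p')-c(p,p')$ vanishes, together with its gradient, on the graph of $g$.

Consider the mirrors $Y(p)=r\,w(p)$ and $Y'(p')=r'w(p')$, where $r=(2+e^{\phi(p)})^{-1}$ and $r'=(2+e^{\psi(p')})^{-1}$. We have $r+r'<1$, and direct expansion gives
$$(1-r-r')^2-|Y-Y'|^2=rr'\big(e^{\phi+\psi}-e^{c}\big).$$
So the length $r+|Y-Y'|+r'$ is stationary in $(p,p')$ at every point of the graph of $g$. The points $0,Y,Y'$ are not collinear. By Fermat's principle, the triangle $0\to Y(p)\to Y'(g(p))\to0$ is a billiard path with two transversal reflections.

Thicken the mirrors to the islands $\{sY:1\le s\le2\}$ and $\{sY':1\le s\le2\}$. Shrink the domain of $g$ so that $|Dg|_{\rm op}$ and $|(Dg)^{-1}|_{\rm op}$ are at most $1+\eta$, and so that the triangles meet the islands only at the two reflection points. The latter holds near those points by transversality, and elsewhere because the islands lie in narrow cones.

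A nearby ray starting at $(y,0)$ with velocity $w(p)$ returns to $\{x_d=0\}$ at a point $(y',0)$ with velocity $-w(p')$. The billiard return map $(y,p)\mapsto(y',-p')$ is smooth and symplectic, and it sends $(0,p)$ to $(0,-g(p))$. Hence
$$y'=-Dg(p)^{-T}y+O(|y|^2),\qquad p'=g(p)+O(|y|).\tag{8}$$
For the reversed paths the same holds with $g^{-1}$ in place of $g$.

**Step 2: matching directions.** Put $A_i^\pm=\{p:\alpha(w(p))=\pm e_i\}$. Then $\Lambda=2\sum_i\big||A_i^+|-|A_i^-|\big|$.

For each $i$, take a maximal family of pairs $(E,g)$ with these properties: $g$ is a map from Step 1; $E\subset A_i^+$ is a compact set of positive measure in its domain; $g(E)\subset A_i^-$; and all the sets $E$ and $g(E)$ are disjoint. Such a family is countable.

At least one of the uncovered sets $A\subset A_i^+$ and $A'\subset A_i^-$ is null. Otherwise, apply Step 1 to density points $p_0\in A$ and $p_0'\in A'$. The set $A\cap g^{-1}(A')$ then has positive measure, contradicting maximality.

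Since $|g(E)|=(1+O(\eta))|E|$, finitely many of the sets $E$ and $g(E)$ cover $\bigcup_i(A_i^+\cup A_i^-)$ except for measure at most $\Lambda+C\eta$. Keep these finitely many pairs.

**Step 3: assembly.** Choose disjoint closed smooth neighbourhoods of these compact sets, and keep only the parts of the islands lying over them. Dilate each pair of islands about $0$ by its own factor, so that different pairs, together with the middle sides of their triangles, lie in disjoint spherical shells.

No triangle is now obstructed. Each radial side lies in a cone containing no other island, and each middle side lies in a shell containing no other pair. Enclose everything in a large box-shaped chamber with floor in $\{x_d=0\}$.

Let $O=\{|y|\le\varepsilon\}$ with $\varepsilon$ small. By compactness and (8), rays with $p\in E$ and $|y|\le(1-2\eta)\varepsilon$ return with $|y'|\le(1-\eta)\varepsilon$, and with $p'$ within $O(\varepsilon)$ of $g(E)$. Since $g(E)$ is compact and flux is preserved, those with $p'\notin g(E)$ have flux $o(|O|)$. The others satisfy
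$$\alpha(v_{\rm out})=-\alpha(w(p'))=e_i=\alpha(v_{\rm in}).$$
The same argument applies to $p\in g(E)$.

Finally, raise the chamber by $\varepsilon^2$ and join it to the plane $\{x_d=0\}$ by the neck $O\times[0,\varepsilon^2]$. The rays considered move horizontally by $O(\varepsilon^2)$ in the neck, so they miss its wall. Taking $\varepsilon$ small finishes the proof. $\square$

**Packing.** Given a flat cube inside a face of a polyhedral body, one can dig finitely many disjoint, arbitrarily small homothetic copies of this cavity whose mouths cover as much of the cube as we wish. Indeed, any compact part of the uncovered surface is at positive distance from the cavities already dug. A fine lattice of much smaller copies therefore covers a fixed positive fraction of the remaining area. Repeat this finitely many times.

### 4.2 Tubes

Consider the tube $(0,1)^{d-1}\times(0,\infty)$, and let $S_+=\{v\in S:v_d>0\}$.

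**Lemma 11.** Let $a_0:S_+\to\mathbb R^N$ be measurable with $|a_0|_1\le1$, and let $m=\omega_{d-1}^{-1}\int_{S_+}a_0(v)v_d\,dv$. There is a measurable function $a(x,v)$, defined for $x$ in the tube and $v\in S_+$, with $|a|_1\le1$, such that:

1. $a$ is constant along straight segments, and equals $a_0(v)$ on segments starting at the base;
2. $\int_{S_+}a(x,v)\,v\cdot n\,dv=0$ at almost every point $x$ of the side wall;
3. $\int_{x_d=L}|a-m|_1\,d\mu\to0$ as $L\to\infty$.

*Proof.* All segments here are directed upward. We give all segments starting at a wall point $x$ one value $w(x)$. We require it to equal the flux average of $a$ over the segments ending at $x$.

This is an equation $w=s+Pw$, where $s$ is the contribution of the base, $P$ is a positive integral operator, and $|s|_1\le1-P1$. The series $w=\sum_{j\ge0}P^js$ converges absolutely and solves it, with $|w|_1\le\sum_jP^j(1-P1)\le1$. This gives properties 1 and 2.

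By flux balance, the average of $a$ over every cross-section is $m$. Flux balance for the squared Euclidean norm gives
$$\int_{x_d=0}|a|^2d\mu-\int_{x_d=L}|a|^2d\mu=\int|a(x,v)-w(x)|^2\,d\mu ,$$
where the last integral is over segments ending at wall points $x$ below height $L$. Hence
$$\int|w(x)-w(x')|^2\,d\nu(x,x')<\infty,\tag{9}$$
where $\nu$ is the flux measure of wall-to-wall segments, viewed as a symmetric measure on pairs of endpoints. The measure $\nu$ is invariant under vertical translation. It has positive density on the product of any two distinct side faces.

Fix $T>0$, and translate the part of the wall with $L-T<x_d<L$ to a fixed position. By (9), as $L\to\infty$, the difference $w(x)-w(x')$ tends to zero in measure on products of distinct faces in this window. Being bounded, it tends to zero in $L^1$. By the triangle inequality, the same holds for two points in one face. So in the window, $w$ differs from a constant by $o(1)$ in $L^1$.

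The segments crossing height $L$ start in this window, except for a set whose flux tends to zero as $T\to\infty$, uniformly in $L>T$. Their starting points have bounded density on the wall. Therefore $\inf_{z\in\mathbb R^N}\int_{x_d=L}|a-z|_1d\mu\to0$. Since the average of $a$ is $m$, property 3 follows. $\square$

### 4.3 Proof of Proposition 9

Let $\eta>0$ be small. In this proof, $C$ may depend on $d$, $N$ and $\Omega$.

**Step 1: piecewise constant currents.** Divide $\Omega$ into cubes of side $h$, and triangulate each in the standard way into $d!$ simplices.

The total flux of each row of $J$ out of a simplex $T$ is zero. So there is a unique constant matrix $J_T$ with the same flux as $J$ through each facet of $T$ (the Raviart–Thomas interpolant). Only finitely many facet normals occur, so $J_T-J=O(h)$ on $T$.

Choose $x_T\in T$ and an odd function $a_T^0$ with $|a_T^0|_1\le1$ and $[a_T^0]=J(x_T)$. If $T$ meets $\partial\Omega$, take $x_T\in\partial\Omega$ and $a_T^0=b(x_T,\cdot)$. If $T$ meets $K$, take $a_T^0=0$; for small $h$, such a simplex lies in $Z(J)\cap\operatorname{int}\Omega$.

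Add to $a_T^0$ the function $\frac d{|S|}(J_T-J(x_T))v$, and divide all the results by a common factor $1+O(h)$. For small $h$ we obtain odd functions $a_T$ with $|a_T|_1\le1$ such that:

- $[a_T]n=[a_{T'}]n$ whenever $T$ and $T'$ share a facet with normal $n$;
- $|a_T-b|_1\le\eta$ on $(T\cap\partial\Omega)\times S$;
- $a_T=0$ if $T$ meets $K$.

Fix this triangulation, and let $\Gamma$ be the union of its interior facets.

**Step 2: perforated plates.** Consider an interior facet $F=T\cap T'$ disjoint from $K$. Take a slightly smaller copy $F'$ in its relative interior. Place in $F'$ a fine grid of open $(d-1)$-cubes of side $s$, separated by gaps that are a small fixed fraction of $s$. Form the plate
$$(F'\setminus\text{cubes})\times[-Ls,Ls],$$
where the second factor is normal to $F$. Its holes are tubes joining $T$ to $T'$.

Let $D_0$ be the union of the plates. Choose $L$ large and then $s$ small. The prisms $F'\times[-Ls,Ls]$ are then disjoint, lie in the interiors of the respective sets $T\cup T'$, avoid $K$, and have total volume less than $\gamma$.

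Define $a$ on $(\Omega\setminus D_0)\times S$ as follows. In $T$, outside the tubes, put $a=a_T(v)$. In a half-tube lying in $T$, use Lemma 11, rescaled, with $a_0=a_T$ on the directions pointing toward $F$. Extend to the opposite directions by $a(x,-v)=-a(x,v)$.

The function $a$ is odd, and is constant along segments in $\Omega\setminus D_0$ that do not cross $\Gamma$. Using its values along segments as traces, put
$$\operatorname{jump}(a)=\int_{(\Gamma\setminus D_0)\times S}|a_{\rm after}-a_{\rm before}|_1\,d\mu,\qquad\operatorname{leak}(a)=\int_{\partial D_0}\Big|\int_Sa(x,v)\,v\cdot n\,dv\Big|_1dx .$$

Both quantities can be made smaller than $\eta$. The leak vanishes on the tube walls by property 2 of Lemma 11, and the rest of $\partial D_0$ has arbitrarily small area. On the middle section of a tube, both traces are close in mean to
$$\operatorname{sgn}(v\cdot n)\,\frac{[a_T]n}{2\omega_{d-1}},$$
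by property 3 and the equality $[a_T]n=[a_{T'}]n$. On facets meeting $K$ both traces are zero. The rest of $\Gamma\setminus D_0$ has arbitrarily small area. Fix $D_0$ from now on.

**Step 3: pure colours.** Round the coordinates of $a$ toward zero to a sufficiently fine grid. Then $a$ takes finitely many values, and the preceding estimates hold with $2\eta$ in place of $\eta$.

For $|z|_1\le1$, define a $1$-periodic function $\Psi(z,\cdot)$ with values in $\mathcal E$. It equals $\operatorname{sgn}(z_i)e_i$ on the interval $[\sum_{j<i}|z_j|,\sum_{j\le i}|z_j|)$, and $0$ on the rest of $[0,1)$. It is odd in $z$, has mean $z$, and satisfies
$$\int_0^1|\Psi(z,s)-\Psi(z',s)|_1\,ds\le C|z-z'|_1 .$$
Put $\hat a(x,v)=\Psi(a(x,v),\nu|v_1|)$. This function is odd, is constant along the same segments as $a$, and vanishes near $K$.

For every bounded $1$-periodic $\chi$, the functions $\chi(\nu|v_1|)$ converge weak-* on $S$ to the mean of $\chi$ as $\nu\to\infty$, by the Riemann–Lebesgue lemma. Since $a$ takes finitely many values, dominated convergence gives
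$$\operatorname{leak}(\hat a)\to\operatorname{leak}(a),\qquad\limsup\operatorname{jump}(\hat a)\le C\operatorname{jump}(a).$$
In the same way, on $\partial\Omega\times S$ the indicator of $\{\hat a=\pm e_i\}$ converges weak-* to $\max(\pm a_i,0)$.

Call a state on $\partial\Omega$ *correct* if $\hat a\cdot b>0$ there. On $\partial\Omega\times S$ we have
$$\sum_{i:\,a_ib_i>0}|a_i|\ge|b|_1-|a-b|_1\ge1-2\eta .$$
So for large $\nu$, the jump and the leak of $\hat a$, and the flux of incorrect states, are all at most $C\eta$. Moreover, the entering states with colour $\pm e_i$, $i\in I$, have flux at most $\int\sum_{i\in I}|b_i|\,d\mu+C\eta$.

**Step 4: digging cavities.** Choose finitely many disjoint flat cubes inside the faces of $D_0$ that cover all of $\partial D_0$ except for area $\eta$. If the cubes are fine enough, approximation in measure gives an odd $\mathcal E$-valued function $\alpha(x,v)$ that is independent of $x$ on each cube and differs there from $\hat a$ on a set of total flux at most $\eta$.

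Pack each cube with the cavities of Lemma 10 for its function $\alpha$, with tolerance $\eta/|\partial D_0|$. Leave a total area of at most $\eta$ in these cubes uncovered. Let $D\subset D_0$ be the resulting body.

Almost every ray reaching $\partial D_0$ either reflects, or enters a cavity and returns through the same mouth. This return map preserves flux. Suppose it changes a nonzero value of $\hat a$. Then one of the following occurs:

- the ray missed all the mouths;
- $\hat a\ne\alpha$ at its arrival or at its return;
- it is an exceptional ray of Lemma 10.

These states have total flux at most $\operatorname{leak}(\hat a)+C\eta\le C'\eta$. The states on $\Gamma\setminus D_0$ at which $\hat a$ changes have flux at most $\operatorname{jump}(\hat a)\le C\eta$.

The entering rays that ever visit a given set of states have flux at most the flux of that set. Indeed, sending a ray to its first visit is injective and preserves flux. Hence, outside a set of flux $C\eta$, a ray enters and leaves in correct states and keeps one colour $\pm e_i$ whenever it is outside $D_0$. Assign it the index $i$. It avoids $K$, because $\hat a=0$ near $K$. Taking $C\eta\le\gamma$ finishes the proof. $\square$

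## 5. Proofs of the main results

### Proof of Theorem 3

**A weak lens.** Put $R=1/(4\sqrt d)$ and $\Omega=[-3R,3R]^d\subset B$. Fix a smooth $\phi$ with $0\le\phi\le1$, supported in $B_{2R}$ and equal to $1$ on $B_R$. Let $\varepsilon=c_0t$, with $c_0=c_0(d)$ small. Consider the flow
$$\dot x=v,\qquad\dot v=-\varepsilon\big(\nabla\phi-(v\cdot\nabla\phi)v\big)$$
on $\mathbb R^d\times S$. It is reversible. Since $\operatorname{div}_S\dot v=(d-1)\varepsilon\,v\cdot\nabla\phi$, it preserves the measure $e^{-(d-1)\varepsilon\phi}dx\,dv$.

Encode the oriented line through $(x,v)$ by $L(x,v)=(v,\,x-(x\cdot v)v)\in\mathbb R^{2d}$. Reversal acts by $\iota(v,q)=(-v,q)$. For small $\varepsilon$, every trajectory crosses $\Omega$ in bounded time and is straight before and after.

Let $U(x,v)$ be the average of the values of $L$ on the incoming and outgoing lines of the trajectory through $(x,v)$. Then $U$ is a smooth first integral, $U(x,-v)=\iota U(x,v)$, and $|U-L|\le C\varepsilon$ on $\Omega\times S$.

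**Colours.** For $0<\tau\le\frac12$, choose finitely many smooth functions $\chi_i\ge0$ on $\mathbb R^{2d}$ with supports of diameter at most $\tau$. Require that $\sum\chi_i\le1$, with equality on $Y=\{\frac12\le|v|\le2,\ |q|\le2\}$. Put
$$\beta^\tau_i=\tfrac12(\chi_i-\chi_i\circ\iota).$$
Then $|\beta^\tau|_1\le1$. Equality holds on $Y$, because $|z-\iota z|\ge1$ there. If $\beta_i^\tau$ has the same nonzero sign at two points, they are at distance at most $\tau$.

Take $\tau=\min(\gamma,t,1)/4$, and define a vector with two blocks of coordinates:
$$b(x,v)=\Big(\lambda e^{-(d-1)\varepsilon\phi(x)}\beta^\varepsilon(U(x,v)),\ \ (1-\lambda)\beta^\tau(L(x,v))\Big),\qquad J(x)=[b(x,\cdot)].$$
Each coordinate of $b$ is a stationary signed density, either for the flow above or for free motion. Integrating its continuity equation over $S$ shows that $J$ is a field.

The function $b$ is odd, and $|b|_1=1$ on $\partial\Omega\times S$. We have $\|J\|\le1$ everywhere, and
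$$\|J\|\le1-\lambda(1-e^{-\varepsilon})<1-\lambda\varepsilon/2\quad\text{on }B_R .$$

**The body.** In case (i), apply Lemma 7 and Proposition 6 in the interior of $B_R$. For small $c_d$, the modified field has $|Z(J)\cap B_R|\ge2c_d\lambda t$. Choose a finite union $K$ of disjoint closed balls in this set with $|K|>V$. In case (ii), apply Lemma 5 instead and take $K=B_\ell$.

Apply Proposition 9 to the modified field, with tolerance less than $\gamma/2$, and also less than $V/2$ in case (i). Add $K$ to the resulting body. The rays that have an index avoid $K$, so they are unchanged.

A ray with index in the first block has values of $U$ at entry and exit within $\varepsilon$ of each other. Hence $\Theta\le C\varepsilon\le t$ if $c_0$ is small. These rays have flux at most $\lambda M+\gamma/2$. A ray with index in the second block has $\Theta\le(\frac\pi2+1)\tau\le\min(\gamma,t)$. Rays missing $\Omega$ have $\Theta=0$. This proves both estimates of the theorem, with flux $\gamma/2$ to spare.

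**Connectedness.** If $d\ge3$, join interior points of the components by finitely many segments in general position. The lines meeting a segment form a null set. By preservation of flux, almost every ray therefore avoids these segments, and so stays at positive distance from them. Thicken the segments to thin rods. This makes the body connected, while the flux of affected rays and the added volume are as small as we wish.

**Exact volume.** In case (i) we now have $|D\setminus K|<V<|K|$. Remove from each ball of $K$ a concentric open ball, choosing the common ratio of radii so that $|D|=V$. This affects neither the rays nor connectedness. $\square$

### Proof of Theorem 1

For $0<s\le\pi$ and $0\le\theta\le\pi$ we have $f(\theta)\ge f_*(s)(\theta-s)/s$. Hence
$$\int\theta\,d\mu\ge2sM\quad\Longrightarrow\quad\mathcal F_f(D)\ge Mf_*(s).\tag{10}$$
By Theorem 2(b), this applies with $s=V/(2\omega_{d-1})$, which gives the lower bound.

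For the upper bound let $C_d=1/c_d$ and $s=C_dV$. Given $t\in[s,\pi]$, apply Theorem 3(i) with $\lambda=s/t$. Then
$$m_f(V)\le Mf(\gamma)+(\lambda M+\gamma)f(t)+\gamma f(\pi).$$
Let $\gamma\to0$ and take the infimum over $t$.

Finally, if $f(\theta)\sim c\theta^k$, then $f\asymp\theta^k$ on $[0,\pi]$ by monotonicity. Therefore $f_*(s)\asymp s^{\max(k,1)}$. $\square$

### Proof of Corollary 4

By scaling, the first infimum equals $r^{d-1}m_f(r^{-d})$, and Theorem 1 applies.

For the second, rescale to $B_\ell\subset D\subset B$ with $\ell=1/r$. Theorem 2(d) and (10) give the lower bound $Mf_*(c\ell^{d-1})$. Theorem 3(ii), used as in the proof of Theorem 1, gives the upper bound $Mf_*(C\ell^{d-1})$. Both have order $\ell^{(d-1)\bar k}$. Multiplying by $r^{d-1}$ gives the result. $\square$
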